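# Bonin's bound on the number of lines holds in every rank at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all integers $q\ge 2$ and $r\ge 4$, a rank-$r$ matroid with no $U_{2,q+2}$-minor has at most $\frac{(q^r-1)(q^{r-1}-1)}{(q-1)(q^2-1)}$ lines. This settles all the cases of Bonin's conjecture on lines that were left open by Geelen and Nelson. For $r\ge5$ we determine the extremal matroids. We also disprove the conjecture of Geelen and Nelson on the maximum number of lines in rank three.

## 1. Introduction

For an integer $q\ge2$, let $\mathcal U(q)$ be the class of matroids with no $U_{2,q+2}$-minor. Write $W(M)$ for the number of lines (rank-2 flats) of $M$, and put
$$\theta_r=\frac{q^r-1}{q-1},\qquad G_r=\frac{\theta_r\theta_{r-1}}{q+1}.$$
If $q$ is a prime power, then $\mathrm{PG}(r-1,q)$ has $\theta_r$ points and $G_r$ lines. Bonin conjectured, as the case of lines in a conjecture about all flats [7, p. 582], that for prime powers $q$ every rank-$r$ matroid in $\mathcal U(q)$ has at most $G_r$ lines.

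### Previous results

- Blokhuis (see [6]) found rank-3 counterexamples for $q\ge13$.
- Geelen and Nelson [2] proved the conjecture for $q\le5$, using a computer search for $q=5$. They gave rank-3 counterexamples for all $q\ge7$.
- Nelson [6] proved the conjecture when $r$ is sufficiently large in terms of $q$. His threshold comes from a density Hales–Jewett theorem for matroids. In that range he also obtained the sharp bound when $q$ is not a prime power.
- Brown and Nelson [1] showed that the analogous conjecture for hyperplanes fails in every rank $r\ge3$ when $q\ge10$.

Both [2] and [6] suggest that the bound for lines should hold whenever $r\ge4$. To my knowledge, this has remained open for every $q\ge7$.

### New results

**Theorem 1.** *Let $q\ge2$ and $r\ge4$ be integers, and let $M\in\mathcal U(q)$ be simple of rank $r$. Then*
$$W(M)\le G_r .$$
*Moreover:*

*(a) If $r=4$ and equality holds, then $\mathrm{si}(M/e)$ is a projective plane of order $q$ for every element $e$.*

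*(b) If $r\ge5$, then equality holds if and only if $q$ is a prime power and $M$ is isomorphic to the restriction of $\mathrm{PG}(r-1,q)$ to a set that meets every line in at least two points.*

Together with the rank-3 results of [2], this decides the conjecture for every pair $(q,r)$.

**Corollary 2.** *Let $q$ be a prime power and $r\ge1$. Every rank-$r$ matroid in $\mathcal U(q)$ has at most $G_r$ lines if and only if $r\ne3$ or $q\le5$.*

Now let $f(q)$ be the maximum number of lines of a rank-3 matroid in $\mathcal U(q)$. Geelen and Nelson [2, Conjecture 3.3] conjectured that, for all large integers $q$,
$$f(q)\le p^2+(p+1)\binom p2,$$
where $p$ is the largest prime power with $2p\le q+2$. This would give $f(q)\le(\frac1{16}+o(1))q^3$. Since $\frac{45}{686}>\frac1{16}$, the next theorem shows that their conjecture fails by a constant factor.

**Theorem 3.** *For infinitely many integers $q$ we have $f(q)>\frac{45}{686}q^3$. For every $q\ge2$ we have $f(q)\le\frac2{27}(q+1)^3+\frac32(q+1)^{5/2}$.*

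### Method

In rank four, each line of a plane $Q$ partitions the points outside $Q$ into at most $q$ classes. We apply to these partitions the double count behind Plotkin's bound for codes [8]. This alone falls short of the exact bound. The missing amount is recovered from pairs of planes that meet in a single point (Lemmas 8 and 9). In higher rank, we show that a matroid with at least $G_r$ lines has no plane that obstructs the induction used in [2]. No computer search is used.

## 2. Preliminaries

We follow Oxley [7]. Apart from the Veblen–Young axiomatisation of projective spaces, we use two published results.

- **Kung's theorem** [3]. A simple rank-$j$ matroid in $\mathcal U(q)$ has at most $\theta_j$ points. If equality holds and $j\ge4$, then $q$ is a prime power and the matroid is $\mathrm{PG}(j-1,q)$.
- **Tutte's theorem** (see [7]). The matroids in $\mathcal U(2)$ are the binary matroids.

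The lines of a restriction $\mathrm{PG}(r-1,q)|X$ correspond to the projective lines that contain at least two points of $X$. This proves the "if" part of Theorem 1(b). With Tutte's theorem it also proves Theorem 1 for $q=2$. **In Sections 2–5 we assume $q\ge3$.**

Throughout, $M\in\mathcal U(q)$ is simple, with ground set $E$ and $n=|E|$. A *plane* is a rank-3 flat. We use the following notation.

- $M_e=\mathrm{si}(M/e)$, and $xy$ is the line through distinct points $x$ and $y$.
- $d(e)$ is the number of lines through $e$, which is the number of points of $M_e$.
- For a plane $P$ and $a\in P$, $d_P(a)$ is the number of lines of $P$ through $a$, and $W^a(P)$ is the number of lines of $P$ avoiding $a$.

Note that $2\le d_P(a)\le q+1$. By Kung's theorem, if $M$ has rank $r$, then a rank-$i$ flat lies in at most $\theta_{r-i}$ flats of rank $i+1$.

Call a plane $P$ *tame* if $W^a(P)\le q^2$ for all $a\in P$, and *wild* otherwise. If $x\notin P$, then $M|P$ is isomorphic to a restriction of $M_x$. Hence:

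$$\text{if $P$ is wild and $x\notin P$, then $P$ spans a wild plane of $M_x$.}\tag{1}$$

Part (i) of the next lemma is a form of [2, Lemma 4.1].

**Lemma 4.** *Let $P$ be a plane.*

*(i) Suppose that $P$ contains a $(q+1)$-point line. Then one can add singletons, with repetitions, to the list of lines of $P$ so that the list has $q^2+q+1$ members and every point of $P$ lies in exactly $q+1$ of them. In particular, $P$ is tame.*

*(ii) If $P$ contains no $(q+1)$-point line, and in particular if $P$ is wild, then $|P|\le q^2$.*

*Proof.* (i) Let $\Lambda$ be such a line. A point of $P\setminus\Lambda$ lies on $q+1$ lines that meet $\Lambda$, and so on no other line of $P$. Thus every line of $P$ meets $\Lambda$. For each $x\in\Lambda$, add $q+1-d_P(x)$ copies of $\{x\}$. The list now has $1+(q+1)q$ members, and each point is avoided by exactly $q^2$ of them.

(ii) Counting along the lines through one point gives $|P|\le1+(q+1)(q-1)$. ∎

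## 3. Counting from a plane

In Lemmas 5 and 7, $M$ has rank 4, so each line lies in at most $q+1$ planes. For a plane $Q$, put $m_Q=n-|Q|$.

Let $L$ be a line of $Q$. The sets $P\setminus Q$, for planes $P\ne Q$ containing $L$, partition $E\setminus Q$ into at most $q$ parts. By Cauchy–Schwarz,
$$\sum_{P\supset L,\ P\ne Q}|P\setminus Q|^2\ \ge\ \frac{m_Q^2}{q}.\tag{2}$$

For planes $P,Q$ and a point $c\in Q$, define
$$\phi(P)=(|P|-1)(|P|-2),\qquad U(Q,c)=\sum_{P:\ P\cap Q=\{c\}}\phi(P).$$

**Lemma 5.** *Let $M$ have rank 4, let $Q$ be a plane, let $a\in Q$, and put $m=m_Q$. Then*
$$W^a(Q)\Big(1-\frac qm\Big)+\frac q{m^2}\sum_{c\in Q\setminus\{a\}}U(Q,c)\ \le\ q^2-1 .$$

*Proof.* Count the triples $(x,y,P)$ in which $P$ is a plane avoiding $a$ and $x,y$ are distinct points of $P\setminus Q$.

By (2), the planes that meet $Q$ in a given line avoiding $a$ contribute at least $m^2/q-m$ triples. The planes that meet $Q$ in a given single point $c\ne a$ contribute $U(Q,c)$ triples.

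For an upper bound, fix a line of $Q$ through $a$. It lies in at most $q$ planes other than $Q$, and each of these contains at most $q$ further lines through $a$. So the lines through $a$ partition $E\setminus Q$ into at most $q^2$ classes. Hence at most $(1-q^{-2})m^2$ ordered pairs $(x,y)$ of points outside $Q$ have $x$ and $y$ in different classes.

A pair in one class lies in no plane avoiding $a$. A pair in different classes lies in at most $q$ such planes. So there are at most $(q^2-1)m^2/q$ triples. Multiplying both estimates by $q/m^2$ gives the result. ∎

**Corollary 6.** *A simple matroid in $\mathcal U(q)$ of rank $j\ge4$ with a wild plane has at most $\frac35\theta_j$ points.*

*Proof.* Let $Q$ be wild, and suppose that a rank-4 flat containing $Q$ has $m$ points outside $Q$. If $m>q$, then Lemma 5 gives $(q^2+1)(1-q/m)\le q^2-1$. So in every case $m\le\frac12q(q^2+1)$.

There are at most $\theta_{j-3}$ such flats, and $|Q|\le q^2$. The number of points is therefore at most
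$$\tfrac12q(q+1)^2+\tfrac12q(q^2+1)(\theta_{j-3}-1)\ \le\ \tfrac35\theta_4+\tfrac35q^3(\theta_{j-3}-1)=\tfrac35\theta_j .$$
The two termwise comparisons reduce to $(q-2)(q-3)\ge0$ and $q^2\ge5$. ∎

**Lemma 7.** *Let $M$ have rank 4, and let $Q$ be a plane with $s$ points and $m_Q\ge3q(q-1)$. Then, summing over the lines of $Q$,*
$$\sum_{L\subset Q}(s-2|L|)\ \le\ s\Big(q^2-\frac{2q}3\Big).$$

*Proof.* Let $\Sigma$ denote the sum, let $m=m_Q$, and let $k$ be the largest size of a line of $Q$.

Suppose first that $k\le s/2$. For distinct $x,y\notin Q$, there are at most $q+1$ planes containing $xy$, and they cover $Q$. Hence
$$\sum_{P\supset xy}(s-2|P\cap Q|)\le(q-1)s,$$
and every term on the left is nonnegative. Sum over all ordered pairs $(x,y)$, keep only the planes that meet $Q$ in a line, and apply (2). This gives
$$(m^2/q-m)\,\Sigma\le(q-1)s\,m(m-1).$$
Since $m-q\ge3q^2-4q\ge3(q-1)^2$, we get
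$$\Sigma\le sq(q-1)\Big(1+\frac{q-1}{m-q}\Big)\le s\Big(q^2-q+\frac q3\Big).$$

Now suppose that $s\le2k-1$. If $s\le4$ then $\Sigma\le0$, so assume $s\ge5$. Let $B$ be the number of lines of $Q$, and let $J=\sum_{L\subset Q}|L|$. Then $J\le s(q+1)$ and $2B\le J-(k-2)$. Therefore
$$\Sigma=sB-2J\le\frac{(s-4)J-s(k-2)}2\le\frac s2\big((2k-5)(q+1)-(k-2)\big).$$
The last expression increases with $k$. At $k=q+1$ it equals $s(q^2-q-1)$, which is less than the required bound. ∎

## 4. Rank four

In this section $M$ has rank 4. Note that
$$G_4=(q^2+1)(q^2+q+1)=q^4+q^3+2q^2+q+1 .$$

Call a point $c$ *full* if $d_P(c)=q+1$ for some plane $P$ containing $c$. Equivalently, $M_c$ has a $(q+1)$-point line. If $c$ is not full, then $d(c)\le q^2$ by Lemma 4(ii). Every point outside a $(q+1)$-point line is full.

**Lemma 8.** *If $M$ has at most one full point, then $W(M)<G_4$.*

*Proof.* Suppose that $W(M)\ge G_4$. Counting point–line incidences gives
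$$2G_4\le\sum_{e\in E}d(e)\le nq^2+q+1,\tag{3}$$
so $n\ge2q^2+2q+5$. Every line avoids some non-full point, and so has at most $q$ points. Every plane contains a non-full point, and so has at most $1+q(q-1)$ points.

On each line $L$ choose a non-full point $c_L$. For each plane $Q\supset L$ define
$$h(Q,L)=1+\frac{q\,U(Q,c_L)}{m_Q^2\,(d_Q(c_L)-1)}\ \ge 1 .$$

**Step 1.** *For every line $L$,*
$$\sum_{Q\supset L}\frac1{h(Q,L)}\le q .\tag{4}$$

Write $c=c_L$. Let $\mathcal R$ be the set of planes that contain $c$ but not $L$, and put $F=\sum_{P\in\mathcal R}\phi(P)$. Since $M$ has rank 4, we have $F>0$.

For a plane $Q\supset L$, let $\beta_Q$ be the sum of $\phi(P)$ over those $P\in\mathcal R$ that meet $Q$ in a line. The other members of $\mathcal R$ are exactly the planes that meet $Q$ in $\{c\}$. Thus $F=\beta_Q+U(Q,c)$.

There are $d_Q(c)-1$ lines $L'\ne L$ of $Q$ through $c$. Each plane $P\ne Q$ containing such a line $L'$ belongs to $\mathcal R$. It satisfies $\phi(P)\ge|P\setminus Q|^2$, because $|P|\ge|P\setminus Q|+2$. So (2) gives $\beta_Q\ge(d_Q(c)-1)m_Q^2/q$, and hence
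$$h(Q,L)\ge1+\frac{U(Q,c)}{\beta_Q}=\frac F{\beta_Q}.$$

If a plane $Q\supset L$ meets $P\in\mathcal R$ in a line, then that line passes through $c$ and spans $Q$ together with $L$. So $P$ contributes to $\beta_Q$ for at most $d_P(c)$ planes $Q$. As $c$ is not full, $d_P(c)\le q$. Thus $\sum_Q\beta_Q\le qF$, which proves (4).

**Step 2.** *Define*
$$\Psi(L)=\sum_{Q\supset L}|Q\setminus L|\,(|Q|-1)\Big(h(Q,L)-\frac q{m_Q}\Big).$$
*Then*
$$\sum_L\Psi(L)\le(q^2-1)(q+1)\,n(n-1).\tag{5}$$

Fix a plane $Q$ and a point $a\in Q$. Each $c\in Q\setminus\{a\}$ lies on exactly $d_Q(c)-1$ lines of $Q$ that avoid $a$, so it equals $c_L$ for at most that many such lines. Lemma 5 therefore gives
$$\sum_{L\subset Q,\ a\notin L}\Big(h(Q,L)-\frac q{m_Q}\Big)\le q^2-1 .$$
Multiply by $|Q|-1$ and sum over all pairs $(Q,a)$. The left side becomes $\sum_L\Psi(L)$. The right side becomes $(q^2-1)\sum_Q|Q|(|Q|-1)$. Each pair of points lies in at most $q+1$ planes, so (5) follows.

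**Step 3.** *For every line $L$,*
$$q\,\Psi(L)>(n-1)(n-6).\tag{6}$$

Put
$$N=n-2,\qquad \tau=N/q,\qquad \mu=N-\tau,\qquad j=|L|-2 .$$
Then $N\ge2q^2+2q+3$ and $0\le j\le q-2$. For planes $Q\supset L$, write $t_Q=|Q\setminus L|$ and $h_Q=h(Q,L)$, so that $\sum_Q t_Q=N-j$. Let
$$x=\max\{0,\ \max_Q t_Q-\tau\},\qquad z=x+j,\qquad S=\sum_Qt_Q(t_Q+j+1)h_Q .$$

We use the identity
$$t^2h=2\tau t-\tau^2/h+h(t-\tau/h)^2 .$$
Since $h_Q\ge1$, its last term is at least $x^2$ for a plane with $t_Q$ largest. By (4),
$$S\ge(2\tau+j+1)(N-j)-q\tau^2+x^2=\tau(N+q)+j(N-2\tau-j-1)+x^2 .$$
Here $N-2\tau-j-1\ge N/3-q+1\ge3$ and $x^2\ge3x-\frac94$. Therefore
$$S\ge S_0+3z,\qquad\text{where } S_0=\tau(N+q)-\tfrac94>0 .$$

Let $m=\min_{Q\supset L}m_Q=N-j-\max_Qt_Q$. Then $m\ge\mu-z$, and so
$$\frac qm\le\frac q\mu+\frac{qz}{\mu m}.$$
The bound on the size of planes gives $m-q\ge N-q^2+1\ge\frac12(N+q)$. Hence
$$\frac{qS_0}\mu\le\frac{q(N+q)}{q-1}\le\frac32(N+q)\le3(m-q).\tag{7}$$
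Since $h_Q-q/m_Q\ge(1-q/m)h_Q$, we obtain
$$\begin{aligned}
\Psi(L)&\ge\Big(1-\frac qm\Big)(S_0+3z)\\
&\ge S_0-\frac{qS_0}\mu+\frac zm\Big(3(m-q)-\frac{qS_0}\mu\Big)\\
&\ge S_0-\frac{q(N+q)}{q-1},
\end{aligned}$$
where the last step uses (7). Consequently
$$q\,\Psi(L)\ge N^2-\frac q{q-1}(N+q^2)-\frac{9q}4\ge N^2-\frac32\Big(N+q^2+\frac{3q}2\Big)\ge N^2-3N .$$
As $(n-1)(n-6)=N^2-3N-4$, this proves (6).

**Step 4.** By (5), (6) and the assumption $W(M)\ge G_4$,
$$G_4(n-6)<(q^4+q^3-q^2-q)\,n .$$
This rearranges to $(3q^2+2q+1)n<6G_4$. By (3), $6G_4\le3nq^2+3(q+1)$. Hence $(2q+1)n<3(q+1)$, which is absurd. ∎

**Lemma 9.** *Let $a$ and $b$ be distinct full points, let $K=ab$, and let $\nu$ be the number of non-full points outside $K$. Then*
$$W(M)\le q^4-q\nu+d(a)+\sum_{P\supset K}W^a(P),$$
*where the sum is over planes.*

*Proof.* The last two terms bound the number of lines coplanar with $K$, including $K$ itself. It remains to show that at most $q^4-q\nu$ lines are skew to $K$.

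Apply Lemma 4(i) to $M_a$, and keep the members of the list that avoid the point $K$ of $M_a$. Viewed in $M$, they form a list $\mathcal A$ of $q^2$ planes and lines, each containing $a$ but not $b$. Every plane containing $a$ but not $b$ occurs exactly once. Every point outside $K$ lies in exactly $q$ members of $\mathcal A$. Define $\mathcal B$ in the same way with $a$ and $b$ interchanged.

Each line $L$ skew to $K$ equals $A\cap B$ for one of the $q^4$ pairs $(A,B)\in\mathcal A\times\mathcal B$, namely $A=\mathrm{cl}(L\cup\{a\})$ and $B=\mathrm{cl}(L\cup\{b\})$.

Let $c\notin K$ be non-full, and let $A\in\mathcal A$ contain $c$. Suppose that $B\in\mathcal B$ contains $c$ and $|A\cap B|\ge2$. The flat $A\cap B$ contains neither $a$ nor $b$. So $A$ and $B$ are planes, and $A\cap B$ is a line of $A$ through $c$ other than $ac$. This line determines $B$.

Since $c$ is not full, at most $q-1$ of the $q$ members of $\mathcal B$ through $c$ are of this kind. So some $B$ satisfies $A\cap B=\{c\}$. There are $q$ choices of $A$ for each $c$. Hence at least $q\nu$ of the $q^4$ pairs meet in a single point. ∎

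**Proof of Theorem 1 for $r=4$.** Suppose that $W(M)\ge G_4$. Then $n\ge2G_4/\theta_3=2q^2+2$. By Lemma 8 there are at least two full points. Let $a,b$ be any two of them, and use the notation of Lemma 9. Note that
$$G_4=q^4+\theta_3+(q+1)q^2 .$$

Suppose that some plane $P_0$ is wild. By (1) and Lemma 4(i), all full points lie in $P_0$. Thus $K\subset P_0$ and $\nu\ge n-q^2\ge q^2+2$.

There is no $(q+1)$-point line $\Lambda$, since otherwise $E=P_0\cup\Lambda$ and $n\le q^2+q+1$. So every plane $P$ has $|P|\le q^2$ and $m_P\ge q^2$. Lemma 5 now gives $W^a(P)\le q^2+q$ for each plane $P\supset K$. By Lemma 9,
$$W(M)\le G_4-q\nu+q(q+1)<G_4,$$
a contradiction.

Hence every plane is tame, and Lemma 9 gives
$$W(M)\le G_4-q\nu-(\theta_3-d(a)).$$
Therefore $W(M)=G_4$, $\nu=0$ and $d(a)=\theta_3$. This proves the bound.

For (a), extend $\{a,b\}$ to a basis $\{a,b,a',b'\}$. All points outside $ab$ are full, including $a'$ and $b'$. By the same argument, all points outside $a'b'$ are full. So every point $e$ is full and can play the role of $a$, giving $d(e)=\theta_3$. Thus $M_e$ has $q^2+q+1$ points, which forces each of its lines to have $q+1$ points. So it is a projective plane of order $q$. ∎

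## 5. Higher rank

Let $M$ have rank $r\ge5$, assume the bound of Theorem 1 in rank $r-1$, and suppose that $W(M)\ge G_r$. We use the identity
$$G_r=\theta_{r-1}+q^2G_{r-1}.$$

**Lemma 10.** *Every plane of $M$ is tame.*

*Proof.* Suppose that $P_0$ is wild. Define $I$, $\rho$ and $T$ by
$$I=\sum_L|L|=\sum_ed(e)=\rho\,n\,\theta_{r-1},\qquad T=\frac{\theta_r}{q+1}.$$
Then $\rho\le1$ and $T>q^3$.

By (1) and Corollary 6, $d(e)\le\frac35\theta_{r-1}$ for all $e\notin P_0$. Also $|P_0|\le q^2$ and $I\ge2G_r$. Hence
$$2T\le\rho n\le\tfrac35n+\tfrac25q^2 .\tag{8}$$
In particular $3n\ge10T-2q^2\ge9T$, so $n>3q^3$. Therefore
$$\rho\le\frac35+\frac2{15q}\le\frac{29}{45}.\tag{9}$$

*First, $q\ge14$.* Every line has between $2$ and $q+1$ points, and $\sum_L|L|(|L|-1)=n(n-1)$. So
$$0\le\sum_L(|L|-2)(q+1-|L|)=(q+2)I-n(n-1)-2(q+1)W(M).$$
It follows that
$$2q\,\theta_{r-1}^2<2(q+1)G_r\le n\big((q+2)\rho\theta_{r-1}+1-n\big)\le\tfrac14\big((q+2)\rho\theta_{r-1}+1\big)^2 .$$
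Since $(q+2)\theta_{r-1}\ge45$, inequality (9) gives $(q+2)\rho\theta_{r-1}+1\le\frac23(q+2)\theta_{r-1}$. Thus $18q<(q+2)^2$. As $q\ge3$, this forces $q\ge14$.

*Second, Lemma 7 applies to every plane $P$.* By (8),
$$3(n-|P|)\ge10T-2q^2-3(q^2+q+1)\ge9T,$$
because $T>q^3\ge5q^2+3q+3$. At most $\theta_{r-3}$ rank-4 flats contain $P$. So one of them has at least
$$\frac{3T}{\theta_{r-3}}>\frac{3q^3}{q+1}>3q(q-1)$$
points outside $P$, and we may apply Lemma 7 in that flat.

*Finally, count the pairs $(e,L)$ with $L$ a line and $e\notin L$*, according to the plane they span. Each line lies in at most $\theta_{r-2}$ planes, so
$$\begin{aligned}
nW(M)-I&=\sum_P\sum_{L\subset P}(|P|-2|L|)+\sum_P\sum_{L\subset P}|L|\\
&\le\Big(q^2-\frac{2q}3\Big)\sum_P|P|+\theta_{r-2}I .
\end{aligned}$$
By induction, $\sum_P|P|=\sum_eW(M_e)\le nG_{r-1}$. Also $\theta_{r-2}I=\rho(q+1)nG_{r-1}$ and $I\le n\theta_{r-1}$. Hence
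$$W(M)\le\theta_{r-1}+\Big(q^2-\frac{2q}3+\rho(q+1)\Big)G_{r-1}.$$
By (9),
$$\rho(q+1)\le\frac{(9q+2)(q+1)}{15q}<\frac{2q}3,$$
since $q^2>11q+2$ for $q\ge14$. So $W(M)<G_r$, a contradiction. ∎

**Proof of Theorem 1 for $r\ge5$.** By Lemma 10, the induction step of [2, Section 6] now applies. For every $e\in E$,
$$W(M)=d(e)+\sum_{P\ni e}W^e(P)\le\theta_{r-1}+q^2W(M_e)\le G_r .$$
This proves the bound.

For (b), note that equality must hold throughout. So $d(e)=\theta_{r-1}$, and $W^e(P)=q^2$ for every plane $P\ni e$. By Kung's theorem, $q$ is a prime power and $M_e\cong\mathrm{PG}(r-2,q)$ for every $e$. In particular $d_P(e)=q+1$, so every plane of $M$ has $q^2+q+1$ lines.

We claim that every plane $P$ meets every hyperplane $H$. Choose $x\in H\setminus P$. In $M_x$, the set $P$ spans a projective plane with $q^2+q+1$ lines, so each of these lines contains two points of $P$. The hyperplane of $M_x$ corresponding to $H$ contains one of these lines. This proves the claim.

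It follows that any two distinct hyperplanes of $M$ share a point $e$. Since $M_e$ is a projective geometry, they meet in a flat of rank $r-2\ge3$. By the claim again, any three hyperplanes share a point.

Let $\Pi$ be the incidence structure whose points are the hyperplanes of $M$ and whose lines are the rank-$(r-2)$ flats of $M$. Any two points of $\Pi$ lie on a unique line, and every line has $q+1$ points. For $e\in E$, the hyperplanes containing $e$ form a subspace $\Pi_e$. It is the dual projective space of $M_e$.

Every triangle of $\Pi$ lies in some $\Pi_e$. So $\Pi$ satisfies the Veblen–Young axiom and is a projective space. Each $\Pi_e$ is a proper subspace that meets every line of $\Pi$, so it is a hyperplane of $\Pi$. Hence $\Pi\cong\mathrm{PG}(r-1,q)$.

For nonempty $X\subseteq E$, the subspace $\bigcap_{e\in X}\Pi_e$ has rank $r-r_M(X)$, as one sees in $M_e$ for any $e\in X$. Thus $e\mapsto\Pi_e$ represents $M$ in the dual space of $\Pi$. Since $W(M)=G_r$, the image meets every line of that space in at least two points. ∎

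## 6. Rank three: proof of Theorem 3

A simple rank-3 matroid belongs to $\mathcal U(q)$ exactly when every point lies on at most $q+1$ lines.

**Lower bound.** We use Blokhuis's idea (see [6]) of breaking some lines of a plane into two-point lines. The constructions in [2] and [6] break the lines of a pencil. We instead break the lines dual to a standard linear blocking set of Rédei type (see [4, 5] for such sets). The properties we need are proved here.

Let $v$ be a power of $5$ with $v\ge5$. Let $Z$ be the set of points of $\mathrm{PG}(2,v)$ represented by the nonzero vectors of the $\mathbb F_5$-space
$$V=\{(x,x^5,c):x\in\mathbb F_v,\ c\in\mathbb F_5\}.$$
The set $Z$ consists of the $v$ points $(x,x^5,1)$ and the $(v-1)/4$ points $(1,x^4,0)$ with $x\neq0$. So $|Z|=(5v-1)/4$.

A line through two points of $Z$ contains at least six points of $Z$, given by the $\mathbb F_5$-combinations of two representing vectors in $V$. So each point of $Z$ lies on at most $(|Z|-1)/5=(v-1)/4$ lines that contain another point of $Z$. It therefore lies on at least
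$$t=v+1-\frac{v-1}4=\frac{3v+5}4$$
lines that contain no other point of $Z$.

By duality, $\mathrm{PG}(2,v)$ has a family $\mathcal Z$ of $(5v-1)/4$ lines such that each $L\in\mathcal Z$ contains a $t$-set $T_L$ of points lying on no other member of $\mathcal Z$. Let $E=\bigcup_{L\in\mathcal Z}T_L$, and take as lines:

- all two-element subsets of the sets $T_L$;
- all sets $L'\cap E$ of size at least two, where $L'$ is a projective line not in $\mathcal Z$.

Every pair of points of $E$ lies in exactly one of these sets, so they are the lines of a simple rank-3 matroid $M$. Each point lies on at most $v+t-1$ lines. So $M\in\mathcal U(q)$ for $q=v+t-2=(7v-3)/4$. Finally,
$$W(M)\ge\frac{5v-1}4\binom t2=\frac{(5v-1)(3v+5)(3v+1)}{128}>\frac{45}{128}v^3>\frac{45}{686}q^3 .$$

**Upper bound.** Let $M\in\mathcal U(q)$ be simple of rank 3, and put $\Delta=q+1$, so that $n\le\Delta^2$. Call a line *long* if it has more than $\sqrt\Delta$ points. Let $J$ be the number of incidences between points and long lines, and put $u=n-\Delta^{3/2}$. Let $\Lambda$ be a line of maximum size $\lambda\le\Delta$.

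Each point is joined to at most $\Delta^{3/2}-\Delta$ other points by lines that are not long. This has two consequences.

- Each point is joined by long lines to at least $u$ other points. Hence $J\ge nu/\lambda$.
- Each $y\in\Lambda$ is joined by long lines to at least $u$ points $x\notin\Lambda$. The resulting incidences $(x,xy)$ are all distinct. Hence $J\ge\lambda u$.

If $u>0$, multiplying these gives $J\ge u\sqrt n$. If $u\le0$, that inequality is trivial.

There are at most $n\Delta$ incidences in total. So at most $n\sqrt\Delta$ lines are long, and at most $(n\Delta-J)/2$ lines are not. Therefore
$$W(M)\le\tfrac12n(\Delta-\sqrt n)+\tfrac12\Delta^{3/2}\sqrt n+n\sqrt\Delta\le\tfrac2{27}\Delta^3+\tfrac32\Delta^{5/2},$$
since $y^2(\Delta-y)\le\frac4{27}\Delta^3$ for all $y\ge0$. ∎

Two questions are not settled here: the value of $\limsup_{q\to\infty} f(q)/q^3$, and whether the characterisation in Theorem 1(b) also holds for $r=4$.
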